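\documentclass{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fN}{\mathfrak N}
\newcommand{\sa}{\mathsf a}
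\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm M}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Waldspurger formulas for all cusp forms, tori and characters]{Waldspurger formulas in higher cohomology\\ for all cusp forms, tori and characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molina expressed central Rankin--Selberg $L$-values through cap products of Eichler--Shimura classes with fundamental classes of tori. His formula requires a cohomological form of even weight and trivial central character, a quadratic extension whose archimedean signature matches that of the quaternion algebra, and a character whose infinity type lies in a finite set. We prove such a formula, over any number field, with none of these hypotheses.

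The polynomial coefficients are replaced by the H\"older vectors of an induced representation. The main step is an Eichler--Shimura isomorphism for these coefficients. Every cuspidal representation with the right archimedean root numbers occurs exactly once, and it does so in the degree of the fundamental class. For the matrix algebra, uniqueness is proved among classes of logarithmic growth.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ with adele ring $\A$, a quaternion algebra $B/F$, and a quadratic field extension $E\subset B$ of $F$ with quadratic character $\eta_T$. Put $G=B^\times/F^\times$ and $T=E^\times/F^\times$. Let $\pi$ be a unitary automorphic representation of $B_\A^\times$, with central character $\omega$, whose Jacquet--Langlands lift $\Pi$ is cuspidal. Let $\chi$ be a Hecke character of $E$ with $\chi|_{\A^\times}=\omega^{-1}$. Waldspurger \cite{Wal} related the periods
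\[
\ell(f,\chi)=\int_{T(F)\backslash T(\A)}\chi(t)f(t)\,d^\times t,\qquad f\in\pi,
\]
to the central value $L(1/2,\Pi,\chi)$. By Tunnell and Saito \cite{Tun,Sai}, the space $\Hom_{E_v^\times}(\pi_v\otimes\chi_v,\C)$ is non-zero exactly when
\begin{equation}\label{root}
\epsilon(1/2,\Pi_v,\chi_v)=\chi_v\eta_{T,v}(-1)\,\epsilon(B_v),
\end{equation}
where $\epsilon(B_v)=\pm1$ is the Hasse invariant.

Molina \cite{Mol} found a cohomological counterpart of this formula. Let $\Sigma_T\subseteq\Sigma_B$ be the sets of archimedean places that split in $E$ and in $B$, and put $u=\#\Sigma_T$. The relative units of $E/F$ define a fundamental class $\eta$ in the homology of $T(F)$ in degree $u$. The main theorem of \cite{Mol} computes the cap product of $\eta$ with the Harder--Eichler--Shimura class of $\pi$, twisted by $\chi$, under four hypotheses:
\begin{enumerate}[(a)]
\item $\Sigma_T=\Sigma_B$;
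\item $\pi$ is cohomological, of some weight $\underline k$;
\item $\omega$ is trivial and $\underline k$ is even;
\item $\chi$ is locally polynomial of degree at most $(\underline k-2)/2$.
\end{enumerate}
See also \cite{Mol2}. Guitart and Molina \cite{GM} later treated this setting through $(\mathfrak g,K)$-cohomology and deduced period relations.

These hypotheses leave out most central values. The infinity types of the possible $\chi$ form a coset of a group of rank $[F:\Q]$, and (d) keeps finitely many of them. Maass forms and forms of partial weight one are excluded by (b). Hypothesis (a) excludes any real place at which $E$ is complex and $B$ is split.

In this paper we remove all four hypotheses. Only (c) can be dropped with finite dimensional coefficients (see \S\ref{s:fin}), so a different coefficient module is needed. For $\sigma\in\Sigma_T$, identify $B_\sigma$ with $\M_2(F_\sigma)$ so that $E_\sigma$ is diagonal. Let $N$ be the product of the upper unipotent groups at these places, and for $0<\alpha<1$ put
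\[
\cC^\alpha(\chi_\infty)=\bigl\{w:B_\infty^\times\to\C\text{ locally $\alpha$-H\"older}:\ w(gtn)=\chi(t)^{-1}w(g),\ t\in E_\infty^\times,\ n\in N\bigr\}.
\]
These are sections of a line bundle on a product of copies of $\mathbb P^1(\R)$, $\mathbb P^1(\C)$ and $\C\setminus\R$. For $U$ a compact open subgroup of the finite adelic group $B_f^\times$, let $\cA^\infty(\cC^\alpha(\chi_\infty))^U$ be the space of maps $B_f^\times/U\to\cC^\alpha(\chi_\infty)$ with central character $\omega$. We view them as functions on $B_\A^\times$, with $G(F)$ acting by left translation. Set
\[
H^q(\chi_\infty)=\varinjlim_{U,\ \alpha\to0}H^q\bigl(G(F),\cA^\infty(\cC^\alpha(\chi_\infty))^U\bigr).
\]
This representation of $B_f^\times$ depends only on $B$, $\omega$, $\Sigma_T$ and $\chi_\infty$. Restricting a class $\phi\in H^u(\chi_\infty)$ to the torus, multiplying by $\chi$ and capping with $\eta$ gives a number $\cP(\phi,\chi)$.

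A \emph{$\pi$-eigenclass} is a class with the Hecke eigenvalues of $\pi$ at almost all places. A class is \emph{tempered} if it has a representative of logarithmic growth at the cusps (definition \ref{d:temp}). If $B$ is a division algebra, every class is tempered. Our main result is the following (theorems \ref{t:ES} and \ref{t:W}).

\begin{theorem}\label{t:main}
Assume that \eqref{root} holds at the archimedean places.
\begin{enumerate}[\rm(i)]
\item There is a $B_f^\times$-equivariant isomorphism $\ES$ from the finite part $\pi^\infty$ of $\pi$ onto the space of tempered $\pi$-eigenclasses in $H^u(\chi_\infty)$. In every other degree, all tempered $\pi$-eigenclasses vanish.
\item Identify $\pi^\infty$ with its image. Then $\cP(\cdot,\chi)$ vanishes on $\pi^\infty$ unless \eqref{root} also holds at all finite places. For decomposable $\phi_1,\phi_2\in\pi^\infty$,
\begin{equation}\label{main}
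\cP(\phi_1,\chi)\,\overline{\cP(\phi_2,\chi)}
=h^2\,C_\infty\,\Gamma_\C(1)^{r_\C}\,\frac{\zeta_F(2)\,L(1/2,\Pi,\chi)}{2L(1,\Pi,\ad)}\prod_{v\nmid\infty}\beta_v(\phi_{1,v},\phi_{2,v}),
\end{equation}
where
\[
C_\infty=\bigl(2\Gamma_\C(1)\bigr)^{r'}\prod_{\sigma\in\Sigma_T}L(1/2,\Pi_\sigma,\chi_\sigma).
\]
Here $r_\C$ is the number of complex places of $F$, $r'$ is the number of real places that are not split in $E$, $h$ is the order of the torsion group in \S\ref{s:fund}, and the $\beta_v$ are the local integrals \eqref{beta}.
\end{enumerate}
\end{theorem}

The assumption is necessary: if it fails, there is no non-zero tempered $\pi$-eigenclass in any degree. It also excludes no central value of interest. Any pair $(\Pi,\chi)$ of global root number $+1$ satisfies \eqref{root} everywhere for exactly one $B$, and in the other case $L(1/2,\Pi,\chi)=0$.

For the test vectors of Cai, Shu and Tian \cite{CST}, formula \eqref{main} takes the explicit shape found in \cite{Mol}; see \eqref{explicit}. Theorem \ref{t:fin} shows that, whenever finite dimensional coefficients are available, Harder's class has the same cap products as ours up to an explicit factor. This recovers Molina's theorem and extends it, with finite dimensional coefficients, to arbitrary central characters and weights of any parity.

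As in \cite{Mol}, the $L$-value enters through the classical formula. The main work is in part (i), where $(\mathfrak g,K)$-cohomology does not apply because the coefficients are not smooth. We identify the tempered cohomology with the H\"older cohomology of the diagonal flow on $G(F)\backslash G(\A)$. We then build a Green operator for this flow at each place of $\Sigma_T$. These operators select a canonical representative of each class, which plays the role of the harmonic form. For $B=\M_2(F)$ we also show that an exact form has an integrable primitive.

Several ideas come from earlier work. For $F=\Q$, $\chi_\infty=1$ and an even Maass form $f$, our class is that of the cocycle
\[
\gamma\longmapsto\Bigl(\xi\mapsto\int_{z_0}^{\xi}f\,ds-\int_{\gamma z_0}^{\xi}f\,ds\Bigr),\qquad \xi\in\mathbb P^1(\R),
\]
where both geodesic rays are cut at a common horocycle shrinking to $\xi$. This passage from functions to boundary cocycles is familiar in negative curvature; see Ledrappier \cite{Led}. Related cocycles govern additive twists of $L$-functions \cite{DN}. The vanishing criterion of proposition \ref{p:crit} is a higher degree form of the Liv\v sic theory \cite{Liv}; compare \cite{Gui}. The use of decay of matrix coefficients, together with the comparison of forward and backward solutions, is due to Katok and Spatzier \cite{KS}. Ram\'irez \cite{Ram} determined the smooth cohomology of the diagonal flow on compact quotients of $\mathrm{SL}_2(\R)^d$. Maass forms were realized in cohomology with principal series coefficients in \cite{BO,BLZ}. There the parameter of the coefficients is that of the form, whereas here it is that of $\chi$.

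Two limitations should be noted. For $B=\M_2(F)$ we do not decide whether non-tempered $\pi$-eigenclasses exist. Also, we construct no rational structure on $H^u(\chi_\infty)$, so theorem \ref{t:main} makes no assertion of algebraicity.

\subsection{Notation}

Global $L$-functions written with $L$ or $\zeta$ omit the archimedean factors, and $\Lambda$ denotes the completed ones. We put $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Right translation is denoted by $R$.

For $\sigma\in\Sigma_T$, let $N_\sigma$ and $\bar N_\sigma$ be the upper and lower unipotent groups, and let $a_\sigma(t)=\diag(e^t,1)=\exp(tH_\sigma)$. The map $g\mapsto a_\sigma(-t)ga_\sigma(t)$ scales $N_\sigma$ by $e^{-t}$ and $\bar N_\sigma$ by $e^{t}$. For $s\in\R^{\Sigma_T}=\R^u$ put $a(s)=\prod_\sigma a_\sigma(s_\sigma)$. These elements form a group $A$. We write $\fa,\fn$ for the Lie algebras of $A,N$, and $ds=ds_1\wedge\dots\wedge ds_u$.

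Let $T_c$ be the maximal compact subgroup of $E_\infty^\times$, so that $E_\infty^\times=F_\infty^\times T_cA$. Let $K_\infty=\prod K_\sigma\supset T_c$ be a maximal compact subgroup of $B_\infty^\times$, the standard one at $\Sigma_T$. For $\sigma\in\Sigma_B$, the quotient $\HH_\sigma=B_\sigma^\times/F_\sigma^\times K_\sigma$ is a hyperbolic plane or $3$-space.

The character $\chi$ is unitary, because $T(F)\backslash T(\A)$ is compact. We put
\[
\sa(s)=\chi(a(s))R(a(s)),\qquad \sa_\sigma(t)=\chi(a_\sigma(t))R(a_\sigma(t)),\qquad \delta_\sigma=\tfrac{d}{dt}\sa_\sigma(t)\big|_{t=0}.
\]
If $T_c$ acts on a space $\mathcal X$, then $\mathcal X^\chi$ is the subspace on which it acts by $\chi^{-1}$. The letter $m$ in an exponent stands for a constant that may change from line to line.

\subsection{Haar measures}

We follow \cite{CST}. Let $\psi$ be the standard additive character of $\Q\backslash\A_\Q$ composed with the trace. We give $F_v^\times$ the measure $\zeta_v(1)|x|_v^{-1}dx$, with $dx$ self-dual, and likewise $E_v^\times$. The quotient measure on $T(F_v)$ is $d^\times t_v$. It has total mass $2$ when $T(F_v)=\C^\times/\R^\times$. We write $L^2$ for the space of square integrable functions on $B^\times\backslash B_\A^\times$ with central character $\omega$. Its Hermitian product $\langle\,,\rangle$ is taken for the Tamagawa measure of $G$.

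\subsection{Heights and H\"older functions}\label{s:height}

Fix $U$. If $B$ is a division algebra, let $Y$ be the constant function $e$ on the compact space $G(F)\backslash G(\A)$.

Suppose that $B=\M_2(F)$. Outside a compact set, $G(F)\backslash G(\A)/K_\infty U$ is a finite disjoint union of cusps $\Gamma'\backslash\{Y>Y_0\}$. Here $Y=\prod_{\sigma\mid\infty}y_\sigma^{[F_\sigma:\R]}$ in suitable upper half-space coordinates $(x_\sigma,y_\sigma)$ on the $\HH_\sigma$, and $\Gamma'$ acts by Euclidean similarities that preserve $Y$. We extend $Y$ to a smooth function $Y\geq e$. Changing $U$ changes it by a bounded factor. We use three standard facts of reduction theory:
\begin{itemize}
\item the right derivatives of $\log Y$ are bounded;
\item $\vol\{Y>\rho\}=O(\rho^{-1})$;
\item for a fixed compact $C\subset G(\A)$, the fibres of $gC\to G(F)\backslash G(\A)$ have $O(Y(g)^m)$ elements.
\end{itemize}

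For a function $w$ on $B^\times\backslash B_\A^\times/U$ put
\[
\|w\|_{\alpha,g}=|w(g)|+\sup_{0<|X|\leq1}|X|^{-\alpha}|w(g\exp X)-w(g)|,\qquad X\in\mathrm{Lie}(B_\infty^\times).
\]
We call $w$ \emph{$\alpha$-tempered} if $\|w\|_{\alpha,g}\ll(\log Y(g))^m$ for some $m$. In that case
\begin{equation}\label{growth}
\|\sa_\sigma(t)w\|_{\alpha,g}\ll e^{\alpha|t|}(\log Y(g)+|t|)^m.
\end{equation}

\section{Fundamental classes}\label{s:fund}

We recall the construction of \cite[\S2]{Mol}. Write $T(\A)=A\times\cT$, where $\cT$ is the product of the image of $T_c$ and the finite adelic points. Let $T(\cO_F)_+$ be the group of elements of $T(F)$ that lie in the identity component of $T(F_\infty)$ and in a fixed compact open subgroup of the finite adelic points. By the unit theorem, it is the product of a finite group, of order $h$, and a group $\Delta\simeq\Z^u$ that projects onto a lattice in $A$.

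Since class numbers are finite, there is a compact open $T(\cO_F)_+$-stable set $\cD\subset\cT$ whose translates under $T(F)/T(\cO_F)_+$ partition $\cT$. Let $\xi\in H_u(\Delta,\Z)$ be the class of the torus $A/\Delta$, oriented by $ds$. The fundamental class is
\[
\eta=\mathrm{cor}_\Delta^{T(F)}(1_\cD\cap\xi)\in H_u\bigl(T(F),C_c(\cT,\Z)\bigr).
\]
We pair $C(\cT,\C)$ with $C_c(\cT,\Z)$ by integration for the measure $d^\times t/ds$.

The de Rham complex along $A$ of continuous functions on $T(\A)$ that are smooth along $A$ is a resolution of $C(\cT,\C)$. A $T(F)$-invariant function $g$ of this kind therefore defines a class $[g\,ds]\in H^u(T(F),C(\cT,\C))$.

\begin{proposition}[{\cite[proposition 2.2]{Mol}}]\label{p:cap}
We have $[g\,ds]\cap\eta=h\int_{T(F)\backslash T(\A)}g(t)\,d^\times t$.
\end{proposition}

\begin{proof}
Corestriction is adjoint to restriction. So the left side is obtained by integrating $g\,ds$ over $\cD$ and then over $A/\Delta$. The covering $\Delta\backslash(A\times\cD)\to T(F)\backslash T(\A)$ has $h$ sheets.
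\end{proof}

\begin{definition}
The rule $\varphi_\chi(w)(t)=\chi(t)w(t)$ defines a $T(F)$-equivariant map $\cA^\infty(\cC^\alpha(\chi_\infty))^U\to C(\cT,\C)$. For $\phi\in H^u(\chi_\infty)$ we put $\cP(\phi,\chi)=\varphi_\chi(\phi|_{T(F)})\cap\eta$.
\end{definition}

\section{Cohomology of arithmetic groups and Waldspurger formulas}

\subsection{The Eichler--Shimura morphism}

Fix $\alpha$ and $U$. Let $\tilde\cF$ be the space of functions on $B_\A^\times/U$ with central character $\omega$ whose right derivatives along $AN$, of all orders $\geq0$, exist and are locally $\alpha$-H\"older. Let $\cF=\tilde\cF^{G(F)}$. Let $\cF_{\rm t}\subseteq\cF$ be the subspace on which all these derivatives are $\alpha$-tempered. If $B$ is a division algebra then $\cF_{\rm t}=\cF$.

For $\mathcal X$ any of these spaces, consider the Lie algebra complexes
\[
\Omega^q(\mathcal X)=\Hom_{T_c}\bigl(\textstyle\bigwedge^q(\fa\oplus\fn),\mathcal X\otimes\chi_\infty\bigr),\qquad
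\cK^q(\mathcal X)=\Hom\bigl(\bigwedge^q\fa,\mathcal X^\chi\bigr).
\]
The first consists of differential forms along the leaves $gAN$, with values in a line bundle that is flat and unitary along the leaves. The second is the Koszul complex of the commuting operators $\delta_\sigma$. Restriction to $\fa$ is a morphism of complexes $\Omega^\bullet(\mathcal X)\to\cK^\bullet(\mathcal X)$.

\begin{lemma}\label{l:dR}
The complex $\Omega^\bullet(\cF)$ computes $H^\bullet(G(F),\cA^\infty(\cC^\alpha(\chi_\infty))^U)$. If a closed form $\vartheta\in\Omega^u(\cF)$ restricts to $f\,ds$, then $\cP([\vartheta],\chi)=h\,\ell(f,\chi)$.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition, $B_\infty^\times\to B_\infty^\times/AN$ is a trivial bundle with Euclidean fibres. The radial homotopy of the Poincar\'e lemma in the fibres preserves the regularity defining $\tilde\cF$, and so does averaging over $T_c$. Hence $\Omega^\bullet(\tilde\cF)$ is a resolution of $\cA^\infty(\cC^\alpha(\chi_\infty))^U$.

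The group $G(F)$ acts properly on $G(\A)/T_cU$. So there is a smooth function $\theta$ on this space whose translates $\gamma\theta$ form a locally finite partition of unity. The operator $c\mapsto\sum_\gamma(\gamma\theta)\,c(\gamma,\cdot,\dots,\cdot)$ on homogeneous cochains shows that each $\Omega^q(\tilde\cF)$ is $G(F)$-acyclic. This proves the first claim.

Restriction to $\fa$ and to the torus, followed by multiplication by $\chi$, is a morphism of resolutions that extends $\varphi_\chi$. It sends $\vartheta$ to $\chi f\,ds$. The second claim now follows from proposition \ref{p:cap}.
\end{proof}

\begin{lemma}\label{l:Kos}
The restriction $\Omega^\bullet(\cF_{\rm t})\to\cK^\bullet(\cF_{\rm t})$ is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
For an integer $j\geq1$, the operator $\delta_\sigma-j$ is invertible on $\cF_{\rm t}$, with inverse
\[
w\longmapsto-\int_0^\infty e^{-jt}\,\sa_\sigma(t)w\,dt.
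\]
Indeed, the integral is $\alpha$-tempered by \eqref{growth}, since $\alpha<1$. The same holds for its derivatives along $AN$, because $X\sa_\sigma(t)=e^{-t}\sa_\sigma(t)X$ for $X\in\fn_\sigma$, while $\fa$ and the other $\fn_\tau$ commute with $\sa_\sigma(t)$.

Filter $\Omega^\bullet(\cF_{\rm t})$ by the degree in $\fn^*$. The graded complex is a sum over tuples $(j_\sigma)$. The summand indexed by $(j_\sigma)$ is the Koszul complex of the operators $\delta_\sigma-j_\sigma$ on
\[
\Bigl(\textstyle\bigotimes_\sigma\bigwedge^{j_\sigma}\fn_\sigma^*\otimes\cF_{\rm t}\otimes\chi_\infty\Bigr)^{T_c}.
\]
It is acyclic as soon as some $j_\sigma\geq1$. The remaining summand is the quotient $\cK^\bullet(\cF_{\rm t})$.
\end{proof}

From now on $\cF$ and $\cF_{\rm t}$ denote the unions over all $\alpha$ and $U$.

\begin{definition}\label{d:temp}
A class in $H^q(\chi_\infty)$ is \emph{tempered} if it is represented by a form in $\Omega^q(\cF_{\rm t})$. By lemma \ref{l:Kos}, for every $f\in\cF_{\rm t}^\chi$ there is a closed form in $\Omega^u(\cF_{\rm t})$ that restricts to $f\,ds$. Its class $\cl(f)\in H^u(\chi_\infty)$ depends only on $f$ modulo $\sum_\sigma\delta_\sigma\cF_{\rm t}^\chi$. Every tempered class of degree $u$ arises in this way.
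\end{definition}

We take $\pi$ to consist of $K_\infty$-finite vectors. Its elements have bounded right derivatives, so $\pi\subset\cF_{\rm t}$. Write $\pi=\bigotimes_{\sigma\mid\infty}\pi_\sigma\otimes\pi^\infty$. For $\sigma\in\Sigma_T$ we realize $\pi_\sigma$ in its Kirillov model, with the product of $L^2(F_\sigma^\times)$. At the other archimedean places we fix any invariant Hermitian product. The product of $L^2$ then determines one on $\pi^\infty$.

If \eqref{root} fails at an archimedean place, then $\pi^\chi=0$. Otherwise choose $W=\bigotimes W_\sigma$, with $W_\sigma\in\pi_\sigma^\chi$, as follows. For $\sigma\notin\Sigma_T$ the space $\pi_\sigma^\chi$ is a line, and $W_\sigma$ is a unit vector. For $\sigma\in\Sigma_T$ we normalize $W_\sigma$ as in lemma \ref{l:loc}. By that lemma,
\begin{equation}\label{coinv}
\pi^\chi=(W\otimes\pi^\infty)\oplus\sum_{\sigma\in\Sigma_T}\delta_\sigma\pi^\chi.
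\end{equation}
We define
\[
\ES:\pi^\infty\longrightarrow H^u(\chi_\infty),\qquad \ES(\phi)=\cl(W\otimes\phi).
\]
This map is $B_f^\times$-equivariant. It does not depend on the choice of the normalized vectors $W_\sigma$, $\sigma\in\Sigma_T$.

\subsection{Green operators}

Let $L^2_0\subset L^2$ be the orthogonal complement of the one dimensional representations, and put $\cF_0=\cF_{\rm t}\cap L^2_0$. Only finitely many one dimensional representations have a given level. Hence $\cF_{\rm t}$ is the direct sum of $\cF_0$ and their span. A \emph{test function} is an element of $L^2$, of some level, all of whose right derivatives are bounded. Put
\[
\|w\|_{L^2,\alpha}=\|w\|_{L^2}+\sup_{0<|X|\leq1}|X|^{-\alpha}\|R(\exp X)w-w\|_{L^2}.
\]
This is finite when $w$ is $\alpha$-tempered.

\begin{lemma}\label{l:mix}
There are an $L^2$-Sobolev norm $\cS$ and, for each $\alpha$, a number $\varepsilon>0$ such that
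\[
|\langle\sa(s)w,f'\rangle|\ll e^{-\varepsilon|s|}\,\|w\|_{L^2,\alpha}\,\cS(f')
\]
whenever $f'$ is a smooth vector of $L^2$ and one of $w,f'$ lies in $L^2_0$.
\end{lemma}

\begin{proof}
By \cite{JL,GJ}, the components at $\Sigma_T$ of the representations in $L_0^2$ are tempered, or are complementary series of exponent at most $1/4$. The standard bound for matrix coefficients (\cite{CHH}; see \cite[\S2.5]{MV}) then gives $|\langle\sa(s)w,f'\rangle|\ll e^{-\varepsilon_0|s|}\cS(w)\cS(f')$ for smooth $w$, with $\varepsilon_0>0$.

In general, mollify $w$ at scale $\theta$. The error is $O(\theta^\alpha\|w\|_{L^2,\alpha})$ in $L^2$, and the mollified vector has norm $O(\theta^{-m}\|w\|_{L^2})$ for $\cS$. Take $\theta=e^{-\varepsilon_0|s|/2m}$.
\end{proof}

For $f\in\cF_0$ and a smooth vector $f'$ we may therefore define
\[
[f,f']=\int_{\R^u}\langle\sa(s)f,f'\rangle\,ds.
\]
This is continuous in $f'$ for $\cS$, and $[\delta_\sigma f,f']=[f,\delta_\sigma f']=0$.

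Fix $\sigma\in\Sigma_T$. Choose smooth, compactly supported probability densities $\nu^+$ on $N_\sigma$ and $\nu^-$ on $\bar N_\sigma$, both invariant under conjugation by $T_c$. Put $\sK_\sigma=R(\nu^+)(1-R(\nu^-))$ and
\begin{equation}\label{green}
\sG_\sigma f=\int_{-\infty}^0\sK_\sigma\,\sa_\sigma(t)f\,dt-\int_0^\infty(1-\sK_\sigma)\,\sa_\sigma(t)f\,dt .
\end{equation}

\begin{proposition}\label{p:green}
Formula \eqref{green} defines an endomorphism of $\cF_0$. It commutes with $T_c$, with $B_f^\times$, and with $\delta_\tau$ for $\tau\neq\sigma$. Moreover $\sG_\sigma\delta_\sigma=1$, and for every test function $f'$,
\begin{equation}\label{greenid}
\langle(1-\delta_\sigma\sG_\sigma)f,f'\rangle=\int_\R\langle\sa_\sigma(t)f,\sK_\sigma^*\delta_\sigma f'\rangle\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Let $w\in L^2_0$ be $\alpha$-tempered, let $\nu$ be a compactly supported measure, and put $w_t=R(\nu)\sa_\sigma(t)w$. We claim that $\int w_t\,dt$ converges absolutely to an $\alpha/3$-tempered function in each of the following cases:
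\begin{enumerate}[(I)]
\item $t\geq0$, and $\nu$ is a measure of total mass zero on $N_\sigma$;
\item $t\leq0$, and $\nu$ is a measure of total mass zero on $\bar N_\sigma$;
\item $t\geq0$, and $\nu$ is a smooth density on $\bar N_\sigma$.
\end{enumerate}
Write $\lambda=\log Y(g)+|t|$.

In cases (I) and (II), the element $a_\sigma(-t)na_\sigma(t)$ is within $O(e^{-|t|})$ of $1$ for $n$ in the support of $\nu$. Since $\nu$ has mass zero, $|w_t(g)|\ll e^{-\alpha|t|}\lambda^m$. Interpolating with \eqref{growth} gives $\|w_t\|_{\alpha/3,g}\ll e^{-\alpha|t|/3}\lambda^m$, which proves the claim.

In case (III), let $Q\subset B_\infty^\times$ be the group of elements that are upper triangular at $\sigma$. The map $q\mapsto a_\sigma(-t)qa_\sigma(t)$ does not expand $Q$, and $\bar N_\sigma\times Q\to B_\infty^\times$ is an open embedding. For small $X$ and $\bar n$ in the support of $\nu$, write $\exp(X)\bar n=\bar n'q$. Then $q$ is within $O(|X|)$ of $1$, and the substitution $\bar n\mapsto\bar n'$ changes the density by $O(|X|)$. Hence
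\begin{equation}\label{III1}
\|w_t\|_{\alpha,g}\ll\lambda^m.
\end{equation}
Next we use the thickening argument of Margulis, as in \cite{KM}. Replace $w(g\bar na_\sigma(t))$ by a smooth average of $w(g\bar nqa_\sigma(t))$ over the $q\in Q$ within $\theta$ of $1$. This changes $w_t(g)$ by $O(\theta^\alpha\lambda^m)$. The new expression equals $\langle\sa_\sigma(t)w,f_g\rangle$, where $f_g$ is the push-forward to the automorphic quotient of a bump function supported near $g$. By \S\ref{s:height}, $\cS(f_g)\ll\theta^{-m}Y(g)^m$. Apply lemma \ref{l:mix} with $\theta$ a small power of $e^{-t}$. We obtain
\begin{equation}\label{III2}
|w_t(g)|\ll Y(g)^me^{-\varepsilon't}
\end{equation}
for some $\varepsilon'>0$. Together, \eqref{III1} and \eqref{III2} give
\[
\|w_t\|_{\alpha/3,g}\ll\lambda^m\min\bigl(1,Y(g)^me^{-\varepsilon't}\bigr)^{2/3}.
\]
The integral of the right side over $t\geq0$ is bounded by a power of $\log Y(g)$. The claim follows.

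We have $1-\sK_\sigma=(1-R(\nu^+))+R(\nu^+)R(\nu^-)$. So $\sG_\sigma f$ is a combination of terms of two kinds: integrals of type (I), and images of integrals of type (II) or (III) under $R(\nu_1)$, with $\nu_1$ a smooth compactly supported density on $N_\sigma$. Derivatives along $AN$ are handled as follows.
\begin{itemize}
\item If $\nu$ is a smooth density on $N_\sigma$ or $\bar N_\sigma$, then $[H_\sigma,R(\nu)]=R(\nu')$ with $\nu'$ a smooth density of mass zero. Thus a power of $H_\sigma$ produces terms of the same two kinds, with $f$ replaced by its derivatives.
\item An element $X\in\fn_\sigma$ is absorbed by $\nu_1$ in a term of the second kind. In a term of the first kind it passes to $f$, with an extra factor $e^{-t}\leq1$.
\item Derivatives at the other places pass to $f$.
\end{itemize}
By the Poincar\'e--Birkhoff--Witt theorem, all derivatives of $\sG_\sigma f$ along $AN$ are $\alpha/3$-tempered. The integrals also converge in $L^2$, so $\sG_\sigma f\in\cF_0$. The commutation properties are clear.

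The integrands in \eqref{green} tend to $0$ at infinity. Hence $\sG_\sigma\delta_\sigma f=\sK_\sigma f+(1-\sK_\sigma)f=f$. Finally, $\delta_\sigma$ is skew-adjoint, so
\[
\langle\delta_\sigma\sG_\sigma f,f'\rangle=\int_0^\infty\langle\sa_\sigma(t)f,\delta_\sigma f'\rangle\,dt-\int_\R\langle\sa_\sigma(t)f,\sK_\sigma^*\delta_\sigma f'\rangle\,dt.
\]
The first integral equals $\langle f,f'\rangle$ by lemma \ref{l:mix}. This proves \eqref{greenid}.
\end{proof}

Put $\sR=\prod_{\sigma\in\Sigma_T}(1-\delta_\sigma\sG_\sigma)$, in any fixed order. This operator on $\cF_0^\chi$ commutes with $B_f^\times$, and
\begin{equation}\label{cong}
f-\sR f\in\sum_\sigma\delta_\sigma\cF_0^\chi.
\end{equation}
Applying \eqref{greenid} once at each place, we get for every test function $f'$
\begin{equation}\label{Rid}
\langle\sR f,f'\rangle=\Bigl[f,\ \prod_\sigma\sK_\sigma^*\delta_\sigma\,f'\Bigr].
\end{equation}
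The iterated integral converges absolutely by lemma \ref{l:mix}.

\subsection{The Eichler--Shimura isomorphism}

If $\cl(f)=0$, then $f=\sum_\sigma\delta_\sigma w_\sigma$ with $w_\sigma\in\cF$. A priori nothing is known about the growth of the $w_\sigma$. The next lemma shows that they can be chosen integrable.

\begin{lemma}\label{l:prim}
Let $u\geq1$, and let $f\in\cF_{\rm t}^\chi$ satisfy $\cl(f)=0$. Then $f=\sum_\sigma\delta_\sigma w_\sigma$, where $w_\sigma\in\cF$ and
\[
|w_\sigma(g)|\ll Y(g)^{b},\qquad\|w_\sigma\|_{\alpha,g}\ll Y(g)^m
\]
for some $b<1$ and some $\alpha>0$.
\end{lemma}

\begin{proof}
Let $\vartheta\in\Omega^u(\cF_{\rm t})$ be a closed form that restricts to $f\,ds$, and write $\vartheta=d\varrho_0$ with $\varrho_0\in\Omega^{u-1}(\cF)$. If $B$ is a division algebra, we restrict $\varrho_0$ to $\fa$ and are done. Suppose that $B=\M_2(F)$, and put $n=\sum_{\sigma\in\Sigma_T}[F_\sigma:\R]$. Note that $n\geq u$.

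Each leaf $gAN$ projects isometrically onto $\prod_{\sigma\in\Sigma_T}\HH_\sigma$, for a suitable left invariant metric on $AN$. The remaining archimedean coordinates are constant on the leaf. Over a cusp, let $r_t$ be the flow along the leaves that fixes $x_\sigma$ and multiplies $y_\sigma$ by $e^{-t}$ for each $\sigma\in\Sigma_T$. It commutes with $\Gamma'$, with $T_c$ and with the centre. It has constant speed, multiplies $Y$ by $e^{-nt}$, and for $t\geq0$ stretches vectors tangent to the leaves by at most $e^t$.

In a left invariant frame, the coefficients of the generator of $r_t$ are smooth functions of the boundary points $g_\sigma^{-1}\infty\in\partial\HH_\sigma$. These boundaries are compact, so the coefficients have bounded right derivatives. By Gronwall's inequality, the derivatives of $r_t$ of any fixed order, in all directions, are $O(e^{mt})$. The same holds for parallel transport in the line bundle.

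Choose a smooth function $\tau\geq0$ of $Y$ that is supported in the cusps and equals $n^{-1}\log Y$ minus a constant for large $Y$. Take it small enough that $r_t(g)$ stays in the cusp for $0\leq t\leq\tau(g)$. Put $J(g,z)=r_{z\tau(g)}(g)$ for $0\leq z\leq1$, and $J_1=J(\cdot,1)$. The homotopy formula along the leaves gives $\vartheta=d\varrho$, where
\[
\varrho=J_1^*\varrho_0-\int_0^1\iota_{\partial/\partial z}J^*\vartheta\,dz.
\]
The image of $J_1$ is relatively compact in $G(F)\backslash G(\A)$, so $\varrho_0$ is bounded and uniformly H\"older on it. The differential of $J$ has norm $O(Y^{1/n})$ along the leaves and $O(\log Y)$ on $\partial/\partial z$. Since $\varrho$ has degree $u-1$ and $\vartheta$ is tempered, the coefficients of $\varrho$ are
\[
O\bigl(Y^{(u-1)/n}(\log Y)^m\bigr),\qquad\text{and}\quad (u-1)/n<1.
\]
Their local H\"older norms are $O(Y^m)$, by the bounds on the derivatives of $r_t$. It remains to restrict $\varrho$ to $\fa$.
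\end{proof}

\begin{proposition}\label{p:crit}
For $f\in\cF_0^\chi$ the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\cl(f)=0$;
\item $[f,f']=0$ for every test function $f'$;
\item $\sR f=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u=0$, each condition says that $f=0$. Let $u\geq1$. By \eqref{Rid}, (2) implies (3). By \eqref{cong}, (3) implies (1).

Assume (1), and take $w_\sigma$ as in lemma \ref{l:prim}. These functions are integrable, because $b<1$. In proving (2) we may assume that $f'\in L^2_0$. Put $\Phi_\sigma(s)=\langle\sa(s)w_\sigma,f'\rangle$. Cutting off smoothly at height $\rho$, write $w_\sigma=w'+w''$ with
\[
\|w'\|_{L^2,\alpha}\ll\rho^m,\qquad\|w''\|_{L^1}\ll\rho^{b-1}.
\]
As $f'$ is bounded, lemma \ref{l:mix} gives $|\Phi_\sigma(s)|\ll\rho^me^{-\varepsilon|s|}+\rho^{b-1}$. Taking $\rho=e^{\varepsilon|s|/2m}$, we see that $\Phi_\sigma$ is integrable on $\R^u$. By Fubini's theorem,
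\[
\langle\sa(s)f,f'\rangle=\sum_\sigma\partial\Phi_\sigma/\partial s_\sigma
\]
as distributions. The left side and the $\Phi_\sigma$ are integrable. So the Fourier transform of the left side vanishes at the origin, which means that $[f,f']=0$.
\end{proof}

\begin{theorem}\label{t:ES}
A tempered $\pi$-eigenclass in $H^q(\chi_\infty)$ is zero if $q\neq u$, or if \eqref{root} fails at an archimedean place. If \eqref{root} holds at the archimedean places, then $\ES$ is an isomorphism from $\pi^\infty$ onto the space of tempered $\pi$-eigenclasses of degree $u$.
\end{theorem}

\begin{proof}
By lemma \ref{l:Kos}, a tempered $\pi$-eigenclass comes from a cocycle in $\cK^q(\cF_{\rm t})$. Some unramified Hecke operator acts by $1$ on the class and kills the finitely many one dimensional representations of the level of the cocycle. Applying it, we may assume that the cocycle lies in $\cK^q(\cF_0)$.

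Each $\delta_\sigma$ has a left inverse on $\cF_0^\chi$ that commutes with the other $\delta_\tau$. Hence $\delta_\sigma$ is injective modulo the images of any set of the other $\delta_\tau$. The Koszul complex $\cK^\bullet(\cF_0)$ therefore has cohomology only in degree $u$. This settles the case $q\neq u$.

Now let $\cl(f)$ be a $\pi$-eigenclass, with $f\in\cF_0^\chi$, and put $f^*=\sR f$. By \eqref{cong}, $\cl(f^*)=\cl(f)$. Let $\mathsf T_v$ be the Hecke operator at $v$ and $a_v$ its eigenvalue on $\pi$. For almost all $v$ we have $\cl(\mathsf T_vf-a_vf)=0$, so proposition \ref{p:crit} gives $\mathsf T_vf^*=a_vf^*$ in $L^2$. The operator $\mathsf T_v$ has no eigenvector in the continuous spectrum, since its eigenvalue is a non-constant analytic function on each Eisenstein family. By multiplicity one and strong multiplicity one, $f^*$ lies in the closure of $\pi$. If $\pi^\chi=0$, it follows that $f^*=0$.

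Suppose that $\pi^\chi\neq0$. By lemma \ref{l:loc},
\begin{equation}\label{pos}
[W\otimes\phi,W\otimes\phi']=c_0\langle\phi,\phi'\rangle,\qquad c_0>0.
\end{equation}
By proposition \ref{p:crit}, this shows that $\ES$ is injective. Since $\pi^\infty$ is admissible, \eqref{pos} also provides $\phi\in\pi^\infty$ such that the functional $[f^*-W\otimes\phi,\cdot\,]$ vanishes on $W\otimes\pi^\infty$. By \eqref{coinv} it vanishes on $\pi^\chi$. It also vanishes on the other eigenspaces of $T_c$ in $\pi$, and on the smooth vectors orthogonal to $\pi$. Being continuous for $\cS$, it vanishes on all test functions. By proposition \ref{p:crit}, $\cl(f)=\ES(\phi)$.
\end{proof}

\subsection{Classical Waldspurger formulas}

Factor the Hermitian product of $\pi^\infty$ into local ones, and put
\begin{equation}\label{beta}
\beta_v(f_{1,v},f_{2,v})=\frac{L(1,\eta_{T,v})L(1,\Pi_v,\ad)}{\zeta_v(2)L(1/2,\Pi_v,\chi_v)}\int_{T(F_v)}\chi_v(t)\langle\pi_v(t)f_{1,v},f_{2,v}\rangle_v\,d^\times t.
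\end{equation}
Waldspurger's formula (\cite{Wal}, \cite[theorem 1.4]{YZZ}) states that, for decomposable $f_1,f_2\in\pi$,
\begin{equation}\label{Wal}
\ell(f_1,\chi)\overline{\ell(f_2,\chi)}=\frac{\Lambda_F(2)\Lambda(1/2,\Pi,\chi)}{2\Lambda(1,\Pi,\ad)}\prod_v\beta_v(f_{1,v},f_{2,v}).
\end{equation}

The finite factors are evaluated in \cite{CST} for arbitrary central character. Let $\fN$ be the conductor of $\Pi$ and $D$ the relative discriminant of $E/F$. Let $c\subseteq\cO_F$ be the largest ideal such that $\chi$ is trivial on $\prod_{v\nmid c}\cO_{E_v}^\times\prod_{v\mid c}(1+c\cO_{E_v})$. Remove from $c$ the primes $v$ that are not split in $E$ and satisfy $\mathrm{ord}_v(c)<\mathrm{ord}_v(\fN)$, and call the result $c_1$. Put
\[
S=\{v\mid(\fN,Dc):\ \mathrm{ord}_v(c/\fN)\geq0\text{ if }v\parallel\fN\},\qquad
S_D=\{v\mid(\fN,D):\ \mathrm{ord}_v(c)<\mathrm{ord}_v(\fN)\}.
\]
Suppose that \eqref{root} holds everywhere. Let $U_\fN$ be the group of adelic units of an order of discriminant $\fN$ that is admissible for $(\pi,\chi)$, and let $V(\pi,\chi)\subset\pi^\infty$ be the associated line of test vectors \cite[\S1 and proposition 3.7]{CST}.

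Let $\Psi\in\Pi$ be a decomposable form whose Kirillov functions have norm one at the archimedean places, and are the newvectors of integral $L(1/2,\Pi_v)$ at the finite places. For $\phi\in V(\pi,\chi)$, proposition 2.1 and lemma 3.13 of \cite{CST}, combined as in \cite[\S3.2]{Mol}, give
\begin{equation}\label{CST}
\Gamma_\C(1)^{r_\C}\frac{\zeta_F(2)}{2L(1,\Pi,\ad)}\prod_{v\nmid\infty}\beta_v(\phi_v,\phi_v)
=\frac{2^{\#S_D}\prod_{v\mid c_1}L(1,\eta_{T,v})^2}{|c_1^2D|^{1/2}\prod_{v\in S}L(1/2,\Pi_v,\chi_v)}\cdot\frac{\langle\phi,\phi\rangle}{\langle\Psi,\Psi\rangle}\cdot\frac{\vol(U_0(\fN))}{\vol(U_\fN)}.
\end{equation}
Here $|\cdot|$ is the absolute norm, and the volumes are taken for the local Tamagawa measures of \cite{CST}.

\subsection{Waldspurger formulas in higher cohomology}

\begin{theorem}\label{t:W}
Assume that \eqref{root} holds at the archimedean places, and identify $\pi^\infty$ with its image under $\ES$. Then $\cP(\cdot,\chi)$ vanishes on $\pi^\infty$ unless \eqref{root} holds everywhere, and formula \eqref{main} is valid. If \eqref{root} holds everywhere and $\phi\in V(\pi,\chi)$, then
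\begin{equation}\label{explicit}
|\cP(\phi,\chi)|^2=\frac{2^{\#S_D}h^2C_\infty\prod_{v\mid c_1}L(1,\eta_{T,v})^2}{|c_1^2D|^{1/2}}\cdot L^S(1/2,\Pi,\chi)\cdot\frac{\langle\phi,\phi\rangle}{\langle\Psi,\Psi\rangle}\cdot\frac{\vol(U_0(\fN))}{\vol(U_\fN)},
\end{equation}
where $L^S$ omits the factors at $S$.
\end{theorem}

\begin{proof}
By lemma \ref{l:dR}, $\cP(\phi,\chi)=h\,\ell(W\otimes\phi,\chi)$. The vanishing statement follows from the theorem of Tunnell and Saito.

Apply \eqref{Wal} to $f_i=W\otimes\phi_i$. After the archimedean factors of the completed $L$-functions are cancelled, a place $\sigma\mid\infty$ contributes
\[
L(1,\eta_{T,\sigma})\int_{T(F_\sigma)}\chi_\sigma(t)\langle\pi_\sigma(t)W_\sigma,W_\sigma\rangle\,d^\times t.
\]
For $\sigma\notin\Sigma_T$, the integral is $2$ and $L(1,\eta_{T,\sigma})=\Gamma_\C(1)$. For $\sigma\in\Sigma_T$, the integral is $L(1/2,\Pi_\sigma,\chi_\sigma)$ by lemma \ref{l:loc}, while $L(1,\eta_{T,\sigma})$ equals $1$ if $\sigma$ is real and $\Gamma_\C(1)$ if $\sigma$ is complex. This proves \eqref{main}. Substituting \eqref{CST} gives \eqref{explicit}.
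\end{proof}

Complex conjugation exchanges the data $(\pi,\chi)$ and $(\tilde\pi,\chi^{-1})$. So the left side of \eqref{main} may also be written in the bilinear form $\cP(\phi_1,\chi)\cP(\bar\phi_2,\chi^{-1})$ used in \cite{Mol}.

\subsection{Finite dimensional coefficients}\label{s:fin}

Let $V$ be an irreducible finite dimensional representation of $B_\infty^\times$ with central character $\omega_\infty^{-1}$, and define $\cA^\infty(V)^U$ as before. The contribution of $\pi$ to $H^q(G(F),\cA^\infty(V)^U)$ vanishes unless $\pi$ is cohomological for $V$ and $q\geq\#\Sigma_B$ \cite{Har}. A non-zero class in degree $u$ therefore forces (a) and (b), which we now assume.

To pair with $\chi$ we need a vector $p\in V^\vee$ on which $E_\infty^\times$ acts by $\chi^{-1}$. This is the general form of (d), and it includes the sign condition of \cite{Mol}. We realize $V^\vee$ on polynomials as in \S\ref{s:loc}, and take $p=\bigotimes p_\sigma$ to be a monomial. For $\sigma\notin\Sigma_B$ write $p_\sigma=x_1^{j_\sigma}x_2^{l_\sigma}$. The $T(F)$-equivariant map
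\[
\cA^\infty(V)^U\longrightarrow C(\cT,\C),\qquad w\longmapsto\bigl(t\mapsto\chi(t_f)\,w(t_f)(p)\bigr),
\]
followed by cap product with $\eta$, defines a linear form $\cP_V(\cdot,\chi)$ on $H^u(G(F),\cA^\infty(V)^U)$.

\begin{theorem}\label{t:fin}
The Harder--Eichler--Shimura map $\ES_V$ on $\pi^\infty$ can be normalized, independently of $\chi$, so that for all $\chi$ as above and a suitable choice of the unit vectors $W_\sigma$, $\sigma\notin\Sigma_B$,
\[
\cP_V(\ES_V(\phi),\chi)=\prod_{\sigma\notin\Sigma_B}(j_\sigma!\,l_\sigma!)^{1/2}\cdot\cP(\ES(\phi),\chi).
\]
Hence \eqref{main} and \eqref{explicit} hold for $\ES_V$, with $C_\infty$ multiplied by $\prod_{\sigma\notin\Sigma_B}j_\sigma!\,l_\sigma!$.
\end{theorem}

\begin{proof}
For $\sigma\in\Sigma_B$, let $\fp_\sigma$ be the tangent space of $\HH_\sigma$ at the base point. The space $\Hom_{K_\sigma}(\fp_\sigma\otimes V_\sigma^\vee,\pi_\sigma)$ is a line and consists of cocycles (\cite[II.3.1]{BW}, \cite{Har}). Let $\kappa_\sigma$ be the generator chosen in \S\ref{s:real} or \S\ref{s:cplx}. For $\sigma\notin\Sigma_B$, let $\kappa_\sigma:V_\sigma^\vee\to\pi_\sigma$ be an isomorphism. The invariant norm on binary forms satisfies $\|x_1^jx_2^l\|^2=j!\,l!$ up to a scalar, and we scale $\kappa_\sigma$ so that this scalar is $1$. We take $W_\sigma=(j_\sigma!\,l_\sigma!)^{-1/2}\kappa_\sigma(p_\sigma)$ at these places.

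Put $\kappa=\bigotimes\kappa_\sigma$. The class $\ES_V(\phi)$ is represented by a closed form on $\prod_{\sigma\in\Sigma_B}\HH_\sigma$. For $X\in\bigotimes\fp_\sigma$, its value on the translate $g_\infty X$, evaluated at $g_f$ and at $p$, is
\[
\bigl(\kappa(X\otimes g_\infty^{-1}p)\otimes\phi\bigr)(g_\infty g_f).
\]
Since $t_\infty^{-1}p=\chi(t_\infty)p$, the induced form on the torus is $\chi f\,ds$, where $f=\kappa(\bigotimes H_\sigma\otimes p)\otimes\phi$. Proposition \ref{p:cap} gives $\cP_V(\ES_V(\phi),\chi)=h\,\ell(f,\chi)$. By \S\ref{s:real} and \S\ref{s:cplx}, the vectors $\kappa_\sigma(H_\sigma\otimes p_\sigma)$ satisfy the normalization of lemma \ref{l:loc}, and the result follows.
\end{proof}

Write $j=k/2-1+\mathsf m$ and $l=k/2-1-\mathsf m$ at each embedding of $F$. The archimedean constant in theorem \ref{t:fin} is then the product of the numbers $\Gamma(k/2+\mathsf m)\Gamma(k/2-\mathsf m)$, times a factor independent of $\chi$. For trivial $\omega$ and even weights this is the constant of \cite{Mol}, up to the normalization of the pairings and the signs that arise because these are bilinear there. In general $\mathsf m$ may be a half-integer.

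\section{Local archimedean theory}\label{s:loc}

In this section $\sigma\in\Sigma_T$, and $\chi_1(y)=\chi_\sigma(\diag(y,1))$. For $W$ in the Kirillov model of $\pi_\sigma$ put
\[
Z(W)=\int_{F_\sigma^\times}W(y)\chi_1(y)\,d^\times y.
\]
The integral converges absolutely because $\pi_\sigma$ is unitary and generic.

\subsection{Coinvariants of the diagonal torus}

\begin{lemma}\label{l:loc}
The functional $Z$ induces an isomorphism $\pi_\sigma^\chi/\delta_\sigma\pi_\sigma^\chi\simeq\C$. If $W_\sigma\in\pi_\sigma^\chi$ is normalized by $Z(W_\sigma)=L(1/2,\pi_\sigma\otimes\chi_1)$, then
\[
\int_{T(F_\sigma)}\chi_\sigma(t)\langle\pi_\sigma(t)W_\sigma,W_\sigma\rangle\,d^\times t=L(1/2,\Pi_\sigma,\chi_\sigma)>0.
\]
The left side is a positive multiple of $\int_\R\langle\sa_\sigma(t)W_\sigma,W_\sigma\rangle\,dt$.
\end{lemma}

\begin{proof}
The functional $Z$ transforms by $\chi_\sigma^{-1}$ under the torus, and it is non-zero by \cite[theorems 5.15 and 6.4]{JL}. So it kills $\delta_\sigma\pi_\sigma^\chi$ and is non-zero on $\pi_\sigma^\chi$. It remains to see that the cokernel of $\delta_\sigma$ has dimension at most one.

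The $K_\sigma$-types of $\pi_\sigma$ occur with multiplicity one, and their highest weights form a progression of step two. Each contains at most a line of $\pi_\sigma^\chi$. Let $M_n$ be the part of $\pi_\sigma^\chi$ lying in the first $n$ types. Then $\dim M_{n+1}\leq\dim M_n+1$ and $\delta_\sigma M_n\subseteq M_{n+1}$. Moreover $\delta_\sigma$ is injective, since a function in its kernel has absolute value invariant under positive dilations and lies in $L^2(F_\sigma^\times)$. Thus $\delta_\sigma M_n$ has codimension at most one in $M_{n+1}$ for every $n$, which gives the bound.

By Fubini's theorem, the displayed integral equals $|Z(W_\sigma)|^2$. This is
\[
L(1/2,\pi_\sigma\otimes\chi_1)L(1/2,\tilde\pi_\sigma\otimes\chi_1^{-1})=L(1/2,\Pi_\sigma,\chi_\sigma).
\]
The last assertion holds because the integrand is invariant under $T_c$.
\end{proof}

The next two subsections are used only for theorem \ref{t:fin}. Computations of this kind go back to Hida \cite{Hid}; see also \cite{Pop} and \cite[\S4]{Mol}. Twisting $\pi_\sigma$ and $V_\sigma^\vee$ by a unitary character of the determinant, and $\chi_\sigma$ by its inverse, changes neither $Z$ nor the $L$-factor. We may therefore use the standard models below. Matrices act on polynomials by $(gp)(x)=p(xg)$, where $x=(x_1,x_2)$.

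\subsection{Cohomological vectors: Case $\GL_2(\R)$}\label{s:real}

Here $\pi_\sigma$ is the discrete series of weight $k\geq2$ and $V_\sigma^\vee=\Sym^{k-2}\otimes|\det|^{1-k/2}$. Since $\chi_1$ is unitary, $k$ is even and $p_\sigma=(x_1x_2)^{k/2-1}$.

The components of $H_\sigma\otimes p_\sigma$ of weights $\pm k$ under $\mathrm{SO}(2)$ are non-zero, because $p_\sigma(1,\mp i)\neq0$. So $\kappa_\sigma(H_\sigma\otimes p_\sigma)$ is a non-zero vector of $\pi_\sigma^\chi$ in the lowest $K_\sigma$-type. We scale $\kappa_\sigma$ so that it equals $\chi_1(y)^{-1}|y|^{k/2}e^{-2\pi|y|}$. Then
\[
Z\bigl(\kappa_\sigma(H_\sigma\otimes p_\sigma)\bigr)=\Gamma_\C(k/2)=L(1/2,\pi_\sigma\otimes\chi_1).
\]

\subsection{Cohomological vectors: Case $\GL_2(\C)$}\label{s:cplx}

Write $|y|_\C=y\bar y$ and $e(y)=y/|y|_\C^{1/2}$. Here $\pi_\sigma$ is induced from $\mu_1=e^{k-1}$ and $\mu_2=e^{1-k}$, and
\[
V_\sigma^\vee=\Sym^{k-2}\otimes\overline{\Sym}{}^{\,k-2}\otimes|\det|_\C^{1-k/2},
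\]
with $k\geq2$ of either parity. The monomials on which the torus acts by a unitary character are
\[
p_\sigma=x_1^jx_2^l\,\bar x_1^l\bar x_2^j,\qquad j+l=k-2,
\]
and for such a monomial $\chi_1=e^{l-j}$.

For a Schwartz function $\Phi$ on $\C^2$ put $\hat\Phi(z_1,y)=\int_\C\Phi(z_1,z_2)\psi(-yz_2)\,dz_2$. The formula
\[
W_\Phi(y)=\mu_1(y)|y|_\C^{1/2}\int_{\C^\times}\hat\Phi(yt,t^{-1})\,\mu_1\mu_2^{-1}(t)\,d^\times t
\]
defines an $\mathrm{SL}_2(\C)$-equivariant map to the smooth Kirillov model \cite[\S6]{JL}. A change of variables gives
\begin{equation}\label{Tate}
Z(W_\Phi)=\iint\hat\Phi(y_1,y_2)\,\mu_1\chi_1(y_1)\,\mu_2\chi_1(y_2)\,|y_1y_2|_\C^{1/2}\,d^\times y_1\,d^\times y_2.
\end{equation}

The rows $(z_1,z_2)$ and $(-\bar z_2,\bar z_1)$ transform in the same way under $\mathrm{SU}(2)$. Identify $\fp_\sigma\otimes_\R\C$ equivariantly with the quadratic forms in $\bar z_1,\bar z_2$, so that $H_\sigma$ corresponds to $\bar z_1\bar z_2$. We may then take $\kappa_\sigma(X\otimes p)=W_\Phi$, where
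\[
\Phi=i\,X(\bar z_1,\bar z_2)\,p(-\bar z_2,\bar z_1,\bar z_1,\bar z_2)\,\exp\bigl(-2\pi(|z_1|_\C+|z_2|_\C)\bigr).
\]
For $H_\sigma\otimes p_\sigma$, the polynomial factor of $\Phi$ is $i(-1)^j\bar z_1^{2l+1}\bar z_2^{2j+1}$. The Fourier transform replaces $\bar z_2^{2j+1}$ by $(-iy_2)^{2j+1}$. Hence
\[
\hat\Phi(y_1,y_2)=\bar y_1^{\,2l+1}y_2^{2j+1}\exp\bigl(-2\pi(|y_1|_\C+|y_2|_\C)\bigr).
\]
Since $\mu_1\chi_1=e^{2l+1}$ and $\mu_2\chi_1=e^{-2j-1}$, the integral \eqref{Tate} is a product of two Tate integrals:
\[
Z\bigl(\kappa_\sigma(H_\sigma\otimes p_\sigma)\bigr)=\Gamma_\C(l+1)\Gamma_\C(j+1)=L(1/2,\pi_\sigma\otimes\chi_1).
\]
The map $\kappa_\sigma$ does not depend on $(j,l)$, as required in theorem \ref{t:fin}.

\end{document}
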